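\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm, mathrsfs, euscript}
\newcommand{\scr}[1]{\bm{\EuScript{#1}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Multigraded Regularity, One Chart at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maclagan and Smith that
multigraded Castelnuovo-Mumford regularity restricts the degrees of
the generators of a module.  The proof is an induction on the number
of generators of the irrelevant ideal, and each step takes the
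cokernel of one explicit map.  It involves no general forms, Koszul
complexes, spectral sequences or finiteness conditions on the module.
We also deduce the companion theorem for sheaves on a simplicial
toric variety.
\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo-Mumford regularity converts the vanishing of cohomology
into information about generators.  On projective space, this
principle appears in \S14 of \cite{Mumford}.  Maclagan and Smith
\cite{MS} extended it to toric varieties and to polynomial rings
graded by a finitely generated abelian group.  The aim of this paper
is to derive their theorem directly from the formal properties of the
\v{C}ech complex.

To keep the introduction light, suppose for now that $X$ is a smooth
projective toric variety.  Its homogeneous coordinate ring $S$ is
graded by $G = \Pic(X)$ and contains the irrelevant ideal $B$; see
\cite{Cox}.  Let $\scr{C} = \{ \bm{c}_{1}, \dotsc, \bm{c}_{\ell} \}$
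minimally generate the semigroup $\mathbb{N}\scr{C}$ of nef classes.
The following is a rewording of Definitions~4.1 and 6.2 in \cite{MS}.

\begin{definition} \label{i:def}
A $G$-graded $S$-module $M$ is \emph{$\bm{m}$-regular} if every
$\bm{p} \in \bm{m} + \mathbb{N}\scr{C}$ satisfies:
\begin{enumerate}
\item $H_{B}^{0}(M)_{\bm{p} + \bm{c}} = 0$ for each $\bm{c} \in
\scr{C}$;
\item $H_{B}^{i}(M)_{\bm{p} - \bm{b}} = 0$ whenever $i \geq 1$ and
$\bm{b}$ is a sum of $i-1$ elements of $\scr{C}$, repetitions allowed.
\end{enumerate}
The set of such $\bm{m}$ is $\reg(M)$.  A sheaf $\mathscr{F}$ on $X$
is \emph{$\bm{m}$-regular} if $H^{i}\bigl(X, \mathscr{F}(\bm{p} -
\bm{b})\bigr) = 0$ whenever $\bm{p} \in \bm{m} + \mathbb{N}\scr{C}$,
$i \geq 1$ and $\bm{b}$ is a sum of $i$ elements of $\scr{C}$.
\end{definition}

The main theorem of \cite{MS} has an algebraic and a geometric form,
which are Theorems~1.3 and 1.4 there.

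\begin{theorem} \label{i:gens}
A finitely generated $G$-graded $S$-module $M$ has no minimal
generator whose degree lies in $\reg(M) + \bm{c}_{j} +
\mathbb{N}\scr{C}$ for some $1 \leq j \leq \ell$.
\end{theorem}

\begin{theorem} \label{i:sheaves}
For an $\bm{m}$-regular coherent sheaf $\mathscr{F}$ and degrees
$\bm{p} \in \bm{m} + \mathbb{N}\scr{C}$ and $\bm{q} \in
\mathbb{N}\scr{C}$:
\begin{enumerate}
\item the sheaf $\mathscr{F}$ is also $\bm{p}$-regular;
\item multiplication maps $H^{0}\bigl(X, \mathscr{F}(\bm{p})\bigr)
\otimes H^{0}\bigl(X, \mathscr{O}_{X}(\bm{q})\bigr)$ onto
$H^{0}\bigl(X, \mathscr{F}(\bm{p}+\bm{q})\bigr)$;
\item the twist $\mathscr{F}(\bm{p})$ is globally generated.
\end{enumerate}
\end{theorem}

One would like to prove these by passing from $M$ to $M/fM$ for a
form $f$ of degree $\bm{c} \in \scr{C}$.  The obstacle is the kernel
of multiplication by $f$, which can destroy the regularity of the
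quotient; see Example~\ref{e:fail}.  The proofs that we know deal with
this in one of two ways.

The first way, which is Mumford's, is to take $f$ general.  In
\cite{MS}, this means enlarging the ground field, avoiding associated
primes, and inducting on $\dim M$; see Proposition~3.1, Lemma~4.6,
Theorem~4.7, Lemma~5.3 and Theorem~5.4 there.  Shorter arguments of
this kind prove Theorem~2.1 in \cite{HSS} for sheaves and Lemma~1.1 in
\cite{BCV} for the standard grading.  A variant gives $f$
indeterminate coefficients; compare \S2 in \cite{CJR}, which treats
the standard grading over any base ring.  The second way is to keep
track of all the kernels in a Koszul complex, as in Theorem~1.8.3 in
\cite{Lazarsfeld}.  Botbol and Chardin \cite{BC} do this for
multigraded modules by comparing the two spectral sequences of a
\v{C}ech-Koszul double complex.  Theirs is the shortest earlier route
to Theorem~\ref{i:gens} that we know.

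We remove the kernel by enlarging the target.  Let $g_{1}, \dotsc,
g_{s}$ be the monomials generating $B$, one for each affine chart of
$X$, and let $f$ be a monomial of degree $\bm{c}$ that is invertible
on the last chart.  In place of $M/fM$, we use the cokernel of
\[
M(-\bm{c}) \longrightarrow M \oplus \bigoplus_{j < s}
M(-\bm{c})[g_{j}^{-1}] \, , \qquad w \longmapsto (fw, \, w/1, \dotsc,
w/1) \, .
\]
This map is injective on every chart, and the added summands have no
local cohomology.  The cokernel therefore inherits the vanishing
conditions on $M$.  It also surjects onto $M/fM$, and its local
cohomology can be computed without $g_{s}$, so we can induct on $s$.
The argument needs neither the commutative algebra of the first method
nor the homological algebra of the second.

As far as we know this proof is new, but its ingredients are not.
Making a map injective by adding an acyclic summand to its target is
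how cones are formed in a stable category; see \S I.2 in
\cite{Happel}.  In this sense, our cokernel is a single module doing
the work of the mapping cone of $f$.  The sequence that discards
$g_{s}$ is classical; see Proposition~8.1.2 in \cite{BrodmannSharp}.
Moreover, the statement that we prove by induction,
Proposition~\ref{p:line}, is a special case of Theorem~3.7 in
\cite{BC}.  We use no result from \cite{BC} or \cite{MS}.

Both theorems are proved below in the general forms given in
Theorems~5.4 and 6.9 in \cite{MS}, and without assuming finite
generation or coherence.  The separate results on chain complexes in
\S7 of \cite{MS} are not discussed.

Section~2 fixes the setting and recalls the \v{C}ech complex.  In
Section~3, we analyze the cokernel above.  Section~4 carries out the
induction and proves Theorem~\ref{i:gens}.  Lastly, Section~5 passes
to sheaves and proves Theorem~\ref{i:sheaves}.

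\section{Multigraded Rings and Local Cohomology}

In this section, we describe the general setting and the three
standard facts on which the proof rests.  From now on, $G$ is any
finitely generated abelian group and $S = \Bbbk[x_{1}, \dotsc, x_{n}]$
is a polynomial ring over a field, graded by assigning a degree in $G$
to each variable.  Modules are $G$-graded but need not be finitely
generated, and $M(\bm{q})_{\bm{p}} := M_{\bm{p} + \bm{q}}$.

Let $\Delta$ be a simplicial complex on $\{1, \dotsc, n\}$ with facets
$\sigma_{1}, \dotsc, \sigma_{s}$.  Set $g_{j} := \prod_{i \notin
\sigma_{j}} x_{i}$ and $B := \langle g_{1}, \dotsc, g_{s} \rangle$.
The semigroup $\scr{K}$ consists of those $\bm{c} \in G$ such that,
for every $j$, some monomial of degree $\bm{c}$ involves only
variables dividing $g_{j}$.  Such a monomial is invertible in
$S[g_{j}^{-1}]$.  We fix a finite set $\scr{C} \subseteq G$ and define
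regularity with respect to $\scr{C}$ by Definition~\ref{i:def}.  The
framework of \cite{MS} is the case in which $\Delta$ is the regular
triangulation attached to a chamber of the grading.

The local cohomology $H_{B}^{i}(M)$ is the cohomology of the \v{C}ech
complex
\[
\check{C}_{B}(M) := \Bigl( M \longrightarrow \bigoplus_{j}
M[g_{j}^{-1}] \longrightarrow \bigoplus_{j < k} M[(g_{j}g_{k})^{-1}]
\longrightarrow \dotsb \Bigr) \, ,
\]
in which $M$ has cohomological degree $0$; see \S5.1 in
\cite{BrodmannSharp}.  We allow $s = 0$, in which case the complex is
just $M$.  When $s \geq 1$, we write $B' := \langle g_{1}, \dotsc,
g_{s-1} \rangle$.  We use the following facts.
\begin{enumerate}
\item[(C1)] A short exact sequence of modules induces a long exact
sequence in local cohomology.
\item[(C2)] If some $g_{j}$ acts bijectively on $M$, then
$H_{B}^{i}(M) = 0$ for all $i$.
\item[(C3)] If $H_{B'}^{i}(M[g_{s}^{-1}]) = 0$ for all $i$, then
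$H_{B}^{i}(M) \cong H_{B'}^{i}(M)$ for all $i$.
\end{enumerate}
The first holds because localization is exact.  For the other two,
the summands of $\check{C}_{B}(M)$ indexed by sets containing $s$ form
a shifted copy of $\check{C}_{B'}(M[g_{s}^{-1}])$, and the quotient by
this subcomplex is $\check{C}_{B'}(M)$.  We obtain an exact sequence
\[
\dotsb \longrightarrow H_{B}^{i}(M) \longrightarrow H_{B'}^{i}(M)
\longrightarrow H_{B'}^{i}(M[g_{s}^{-1}]) \longrightarrow
H_{B}^{i+1}(M) \longrightarrow \dotsb
\]
whose middle map is, up to sign, induced by localization.  This gives
(C3) and, after renumbering so that $j = s$, also (C2).

\section{A Substitute for Hyperplane Sections}

In this section, we construct the module that replaces $M/fM$.  Here
and in Proposition~\ref{p:line}, the list $g_{1}, \dotsc, g_{s}$
generating $B$ may consist of arbitrary homogeneous elements.

\begin{lemma} \label{l:cut}
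Let $s \geq 1$ and let $f \in S_{\bm{c}}$ be invertible in
$S[g_{s}^{-1}]$.  For every module $M$, there is a module $N$ that
surjects onto $M/fM$ and, for each $\bm{p} \in G$, fits into an exact
sequence
\begin{multline} \label{cut}
H_{B}^{0}(M)_{\bm{p}} \longrightarrow H_{B'}^{0}(N)_{\bm{p}}
\longrightarrow H_{B}^{1}(M)_{\bm{p} - \bm{c}} \\
\longrightarrow H_{B}^{1}(M)_{\bm{p}} \longrightarrow
H_{B'}^{1}(N)_{\bm{p}} \longrightarrow H_{B}^{2}(M)_{\bm{p} - \bm{c}}
\longrightarrow \dotsb \, .
\end{multline}
\end{lemma}

\begin{proof}
Set $L := \bigoplus_{j < s} M(-\bm{c})[g_{j}^{-1}]$ and let $N$ be the
cokernel of
\[
\varphi \colon M(-\bm{c}) \longrightarrow M \oplus L \, , \qquad
\varphi(w) := (fw, \, w/1, \dotsc, w/1) \, .
\]
Projection onto $M$ induces a surjection $N \longrightarrow M/fM$.

Inverting any one of $g_{1}, \dotsc, g_{s}$ makes a component of
$\varphi$ bijective, so it kills $\Ker \varphi$.  Hence, the \v{C}ech
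complex of $\Ker \varphi$ is concentrated in cohomological degree $0$,
and (C1) gives $H_{B}^{i}(\image \varphi) \cong H_{B}^{i}(M)(-\bm{c})$
for $i \geq 1$.  By (C2), we have $H_{B}^{i}(L) = 0$ for all $i$.
Thus, (C1) applied to $0 \to \image \varphi \to M \oplus L \to N \to
0$ yields \eqref{cut} with $H_{B}^{i}(N)$ in place of $H_{B'}^{i}(N)$.

Inverting $g_{s}$ makes the first component of $\varphi$ bijective, so
$N[g_{s}^{-1}] \cong L[g_{s}^{-1}]$.  On each summand of this module,
one of $g_{1}, \dotsc, g_{s-1}$ acts bijectively.  Therefore, (C2) for
$B'$ and then (C3) give $H_{B}^{i}(N) \cong H_{B'}^{i}(N)$ for all
$i$.
\end{proof}

The next example shows that the summand $L$ cannot be omitted.

\begin{example} \label{e:fail}
Let $S = \Bbbk[x,y,z]$ be standard graded, with $(g_{1}, g_{2}, g_{3})
= (x,y,z)$ and $\scr{C} = \{ 1 \}$.  Let $M$ be the cokernel of
\[
\begin{bmatrix} x & y & 0 \\ 0 & x & y \\ z & 0 & 0 \end{bmatrix}
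\colon S(-1)^{3} \longrightarrow S^{3} \, .
\]
The determinant is $y^{2}z$, so this map is injective and $M$ is
$0$-regular.  On the other hand, $M/zM \cong T \oplus \Bbbk[x,y]$,
where $T$ is presented over $\Bbbk[x,y]$ by the first two rows.  The
module $T$ is annihilated by the minors $x^{2}$, $xy$, $y^{2}$ and has
$\dim_{\Bbbk} T_{1} = 1$.  Hence, $M/zM$ is not $0$-regular with
respect to either $B$ or $B'$, whereas \eqref{cut} shows that $N$ is
$0$-regular with respect to $B'$.
\end{example}

\section{Generators of $S$-modules}

In this section, we prove the main theorem.  The induction treats one
degree $\bm{c}$ at a time and uses one graded component of each local
cohomology module.

\begin{proposition} \label{p:line}
For $1 \leq j \leq s$, let $f_{j} \in S_{\bm{c}}$ be invertible in
$S[g_{j}^{-1}]$.  If a module $M$ and a degree $\bm{q} \in G$ satisfy
$H_{B}^{i}(M)_{\bm{q} - i\bm{c}} = 0$ for all $i \geq 0$, then
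$M_{\bm{q}} = f_{1} M_{\bm{q} - \bm{c}} + \dotsb + f_{s} M_{\bm{q} -
\bm{c}}$.
\end{proposition}

\begin{proof}
We induct on $s$.  If $s = 0$, then $M_{\bm{q}} =
H_{B}^{0}(M)_{\bm{q}} = 0$.  Otherwise, apply Lemma~\ref{l:cut} with
$f = f_{s}$.  For every $i \geq 0$, the outer terms of the exact
sequence
\[
H_{B}^{i}(M)_{\bm{q} - i\bm{c}} \longrightarrow
H_{B'}^{i}(N)_{\bm{q} - i\bm{c}} \longrightarrow
H_{B}^{i+1}(M)_{\bm{q} - (i+1)\bm{c}}
\]
are zero, so the middle term is zero.  By induction, $N_{\bm{q}} =
\sum_{j < s} f_{j} N_{\bm{q} - \bm{c}}$.  The same equality then holds
for the quotient $M/f_{s}M$ of $N$, which is the assertion.
\end{proof}

For $\scr{D} \subseteq G$, we write $M|_{\scr{D}}$ for the submodule
generated by the components $M_{\bm{p}}$ with $\bm{p} \in \scr{D}$.
By the degrees of the minimal generators of $M$, we mean the degrees
in which $M/\langle x_{1}, \dotsc, x_{n} \rangle M$ is nonzero.  For
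finitely generated modules, the following is Theorem~5.4 in \cite{MS}.

\begin{theorem} \label{t:gens}
If $\scr{C} \subseteq \scr{K}$ and $M$ is $\bm{m}$-regular, then
\[
M_{\bm{p} + \bm{q}} = S_{\bm{q}} \cdot M_{\bm{p}} \qquad \text{for all
$\bm{p} \in \bm{m} + \mathbb{N}\scr{C}$ and $\bm{q} \in
\mathbb{N}\scr{C}$.}
\]
Consequently, $M|_{\bm{m}} = M|_{(\bm{m} + \mathbb{N}\scr{C})}$, and
for every nonzero $\bm{c} \in \scr{C}$ no minimal generator of $M$ has
its degree in $\bm{m} + \bm{c} + \mathbb{N}\scr{C}$.
\end{theorem}

\begin{proof}
Let $\bm{p} \in \bm{m} + \mathbb{N}\scr{C}$ and $\bm{c} \in \scr{C}$.
The definition of $\scr{K}$ provides monomials $f_{1}, \dotsc, f_{s}$
as in Proposition~\ref{p:line}, and Definition~\ref{i:def} gives
$H_{B}^{i}(M)_{\bm{p} + \bm{c} - i\bm{c}} = 0$ for all $i \geq 0$.
Hence, $M_{\bm{p} + \bm{c}} = S_{\bm{c}} \cdot M_{\bm{p}}$.  Iterating
proves the displayed equality, and the case $\bm{p} = \bm{m}$ gives
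the equality of submodules.  The last claim follows because
$S_{\bm{c}} \subseteq \langle x_{1}, \dotsc, x_{n} \rangle$ when
$\bm{c} \neq \bm{0}$.
\end{proof}

The condition $\bm{c} \neq \bm{0}$ is tacit in \cite{MS}.  It is
needed, since a standard graded polynomial ring is $0$-regular with
respect to $\{ 0 \}$ and has a generator in degree $0$.

\begin{proof}[Proof of Theorem~\ref{i:gens}]
On a smooth projective toric variety, $\scr{K}$ is the semigroup of
globally generated, or equivalently nef, classes.  Its minimal
generators are nonzero, so Theorem~\ref{t:gens} applies to each
$\bm{m} \in \reg(M)$.
\end{proof}

The proof in \cite{MS} also relies on the fact that vanishing in
positive cohomological degrees propagates along $\mathbb{N}\scr{C}$
(Theorem~4.7 there; see also Corollary~3.10 in \cite{BC}).  We have
not needed this, but it too follows from Lemma~\ref{l:cut}.

\begin{proposition}
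Let $\scr{C} \subseteq \scr{K}$ and $k \geq 1$.  Suppose that
$H_{B}^{i}(M)_{\bm{m} - \bm{b}} = 0$ whenever $i \geq k$ and $\bm{b}$
is a sum of $i-1$ elements of $\scr{C}$.  Then the same holds with
$\bm{m}$ replaced by any element of $\bm{m} + \mathbb{N}\scr{C}$.
\end{proposition}

\begin{proof}
In the setting of Proposition~\ref{p:line}, we claim that if $i \geq
1$ and $H_{B}^{i+t}(M)_{\bm{p} - t\bm{c}} = 0$ for all $t \geq 0$,
then $H_{B}^{i}(M)_{\bm{p} + \bm{c}} = 0$.  This is clear for $s = 0$.
For $s \geq 1$, the sequence \eqref{cut} shows that $N$ and $B'$
satisfy the same hypothesis.  By induction, both outer terms of
$H_{B}^{i}(M)_{\bm{p}} \to H_{B}^{i}(M)_{\bm{p} + \bm{c}} \to
H_{B'}^{i}(N)_{\bm{p} + \bm{c}}$ are zero, which proves the claim.
Taking $\bm{p} = \bm{m} - \bm{b}$ and $\bm{c} \in \scr{C}$ allows us
to replace $\bm{m}$ by $\bm{m} + \bm{c}$, and we iterate.
\end{proof}

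\section{Global Sections of $\mathscr{O}_{X}$-modules}

In this section, $\Delta$ is the fan of a simplicial toric variety $X$
with homogeneous coordinate ring $S$ and class group $G$.  Because
Theorem~\ref{t:gens} does not require finite generation, we can apply
it to a module of sections without truncating.

We recall the dictionary from \cite{Cox}.  The affine open sets $U_{j}
= \Spec S[g_{j}^{-1}]_{\bm{0}}$ cover $X$.  A module $M$ defines a
quasicoherent sheaf $\widetilde{M}$ whose sections over $U_{j_{0}}
\cap \dotsb \cap U_{j_{i}}$ are $M[(g_{j_{0}} \dotsm
g_{j_{i}})^{-1}]_{\bm{0}}$, and all quasicoherent sheaves arise in
this way (Theorem~3.2 in \cite{Cox}).  The sheaf
$\mathscr{O}_{X}(\bm{p})$ comes from $S(\bm{p})$, and
$\mathscr{F}(\bm{p})$ means $\mathscr{F} \otimes
\mathscr{O}_{X}(\bm{p})$.  If $\bm{p}$ lies in the subgroup
$\mathbb{Z}\scr{K}$ generated by $\scr{K}$, then each $S[g_{j}^{-1}]$
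has a unit of degree $\bm{p}$, so $\widetilde{M}(\bm{p})$ is the sheaf
defined by $M(\bm{p})$.

The next result contains Theorem~6.9 in \cite{MS}, where the spanning
condition is assumed for both parts.

\begin{theorem} \label{t:sheaves}
Let $\scr{C} \subseteq \scr{K}$ and $\bm{m} \in \mathbb{Z}\scr{K}$.
For an $\bm{m}$-regular quasicoherent sheaf $\mathscr{F}$ and $\bm{p}
\in \bm{m} + \mathbb{N}\scr{C}$:
\begin{enumerate}
\item multiplication maps $H^{0}\bigl(X, \mathscr{F}(\bm{p})\bigr)
\otimes H^{0}\bigl(X, \mathscr{O}_{X}(\bm{q})\bigr)$ onto
$H^{0}\bigl(X, \mathscr{F}(\bm{p}+\bm{q})\bigr)$ for each $\bm{q} \in
\mathbb{N}\scr{C}$;
\item if $\scr{C}$ spans $\mathbb{R} \otimes_{\mathbb{Z}} G$, then
$\mathscr{F}(\bm{p})$ is globally generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathscr{F} = \widetilde{F}$ and set $M := \Ker \bigl(
\check{C}_{B}^{1}(F) \to \check{C}_{B}^{2}(F) \bigr)$.  By (C2), the
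complex $\check{C}_{B}(F)$ becomes exact after inverting any $g_{j}$,
so the natural map $F \to M$ becomes bijective.  Hence, $\widetilde{M}
= \mathscr{F}$, the \v{C}ech complexes of $F$ and $M$ agree in
positive cohomological degrees, and $H_{B}^{0}(M) = H_{B}^{1}(M) = 0$.
For $\bm{v} \in \mathbb{Z}\scr{K}$, deleting the first term of
$\check{C}_{B}(M)_{\bm{v}}$ leaves the \v{C}ech complex of
$\mathscr{F}(\bm{v})$ for the affine cover $\{ U_{j} \}$.  Thus,
\[
M_{\bm{v}} = H^{0}\bigl(X, \mathscr{F}(\bm{v})\bigr) \quad \text{and}
\quad H_{B}^{i+1}(M)_{\bm{v}} = H^{i}\bigl(X,
\mathscr{F}(\bm{v})\bigr) \quad \text{for $i \geq 1$.}
\]
All degrees occurring in Definition~\ref{i:def} belong to
$\mathbb{Z}\scr{K}$, so $M$ is $\bm{m}$-regular.  Since elements of
$S_{\bm{q}}$ give global sections of $\mathscr{O}_{X}(\bm{q})$,
Theorem~\ref{t:gens} proves Part~1.

For Part~2, fix $j$.  The subgroup $\mathbb{Z}\scr{C}$ has finite
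index in $G$, so $\deg(g_{j}^{e}) = \bm{q} - \bm{q}'$ for some $e \geq
1$ and $\bm{q}, \bm{q}' \in \mathbb{N}\scr{C}$.  As $\bm{q}' \in
\scr{K}$, there is a monomial $h$ of degree $\bm{q}'$ in the variables
dividing $g_{j}$.  The monomial $u := h g_{j}^{e}$ has degree $\bm{q}$
and $S[u^{-1}] = S[g_{j}^{-1}]$.  By Theorem~\ref{t:gens},
\[
H^{0}\bigl(U_{j}, \mathscr{F}(\bm{p})\bigr) = \bigcup_{t \geq 0}
u^{-t} M_{\bm{p} + t\bm{q}} = \bigcup_{t \geq 0} \bigl( u^{-t}
S_{t\bm{q}} \bigr) \cdot M_{\bm{p}} \, .
\]
Since $u^{-t} S_{t\bm{q}}$ consists of regular functions on $U_{j}$,
the global sections $M_{\bm{p}}$ generate $\mathscr{F}(\bm{p})$ on
every chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:sheaves}]
Part~1 holds by definition, because $\bm{p} + \mathbb{N}\scr{C}
\subseteq \bm{m} + \mathbb{N}\scr{C}$.  When $X$ is smooth and
projective, each element of $G$ is a difference of ample classes, so
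$\mathbb{Z}\scr{C} = \mathbb{Z}\scr{K} = G$.  The remaining two parts
are then given by Theorem~\ref{t:sheaves}.
\end{proof}

\begin{thebibliography}{Mum}

\bibitem[BC]{BC}
N.~Botbol and M.~Chardin, \emph{Castelnuovo Mumford regularity with
respect to multigraded ideals}, J. Algebra \textbf{474} (2017),
361--392; numbering as in arXiv:1107.2494.

\bibitem[BS]{BrodmannSharp}
M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology: an algebraic
introduction with geometric applications}, Cambridge University Press,
Cambridge, 1998.

\bibitem[BCV]{BCV}
W.~Bruns, A.~Conca, and M.~Varbaro, \emph{Castelnuovo-Mumford
regularity and powers}, arXiv:2107.14734.

\bibitem[CJR]{CJR}
M.~Chardin, J.-P. Jouanolou, and A.~Rahimi, \emph{The eventual
stability of depth, associated primes and cohomology of a graded
module}, J. Commut. Algebra \textbf{5} (2013), 63--92;
arXiv:1203.4342.

\bibitem[Cox]{Cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety},
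J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[Hap]{Happel}
D.~Happel, \emph{Triangulated categories in the representation theory
of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser.,
vol.~119, Cambridge University Press, Cambridge, 1988.

\bibitem[HSS]{HSS}
M.~Hering, H.~Schenck, and G.~G. Smith, \emph{Syzygies, multigraded
regularity and toric varieties}, Compos. Math. \textbf{142} (2006),
1499--1506; arXiv:math/0502240.

\bibitem[Laz]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer-Verlag, Berlin, 2004.

\bibitem[MS]{MS}
D.~Maclagan and G.~G. Smith, \emph{Multigraded Castelnuovo-Mumford
regularity}, J. Reine Angew. Math. \textbf{571} (2004), 179--212;
arXiv:math/0305214.

\bibitem[Mum]{Mumford}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of
Math. Stud., no.~59, Princeton University Press, Princeton, 1966.

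\end{thebibliography}

\end{document}
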